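\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{esvect}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\cl}{\mathcal{L}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\dg}{\mathit{deg}}
\newcommand{\inc}{\mathit{inc}}
\newcommand{\qcl}{\textnormal{QCL}}
\newcommand{\ccl}{\textnormal{CCL}}
\newcommand{\sccl}{\textnormal{SCCL}}
\newcommand{\lcl}{\textnormal{LCL}}
\newcommand{\qclConn}{\mathbin{\vv{\times}}}
\newcommand{\cclConn}{\mathbin{\vv{\odot}}}
\newcommand{\scclConn}{\mathbin{\vv{\circledast}}}
\newcommand{\lclConn}{\mathbin{\vv{\diamond}}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\ThetaP}{\Theta_2\mathsf{P}}
\newcommand{\DeltaP}{\Delta_2\mathsf{P}}
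\newcommand{\PMS}[1]{\ensuremath{#1}-\textnormal{\textsc{PrefModelSat}}}

\title{Preferred Models in Choice Logics:\\ A Short Proof of Their Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Choice logics rank the models of a propositional formula by satisfaction degrees.
Bernreiter, Maly and Woltran showed that deciding whether a variable is true in some
preferred model is $\ThetaP$-complete for the logics $\qcl$, $\ccl$ and $\sccl$, and
$\DeltaP$-complete for $\lcl$. We give a shorter proof of this classification and of
the accompanying bounds for arbitrary tractable choice logics. The three
$\ThetaP$-hardness results come from a single formula, which uses the choice
connective only to add~$1$ to a degree. The only outside result needed is the
Cook--Levin theorem.
\end{abstract}

\section{Introduction}

A choice logic extends propositional logic by connectives that express preferences.
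The best known example is Qualitative Choice Logic ($\qcl$) \citep{brewka2004}, where
$F \qclConn G$ asks for $F$ and accepts $G$ as a fallback. In Conjunctive Choice Logic
($\ccl$) \citep{boudjelida2016}, $F \cclConn G$ demands $F$ and treats $G$ as a bonus.
\citet{bmw2021,bmw2022} placed both in a common framework, added Simple Conjunctive
Choice Logic ($\sccl$) and Lexicographic Choice Logic ($\lcl$), and determined how hard
it is to decide whether a given variable is true in some preferred model. This
classification, the headline result of their paper, is restated below as
Theorem~\ref{thm:main}.\footnote{It comprises Propositions 16, 17, 18 and 20 of the
arXiv version of \citet{bmw2021}, to which all our comparisons refer. We do not treat
their results on equivalence or model checking.}

The original lower bounds start from the completeness of two lexicographic
satisfiability problems, \textsc{LogLexMaxSat} and \textsc{LexMaxSat}. They then
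reproduce the lexicographic order of truth assignments in each logic, using the
behavior of long chains of its connective. We observe that it is easier to rank the
runs of an oracle machine directly. Compared with the original proof, this has the
following effects:

\begin{itemize}
\item One reduction covers $\qcl$, $\ccl$ and $\sccl$. It builds a classical
disjunction with one disjunct per run. Formulas characterizing assignments, the
auxiliary disjunctions for $\ccl$ and $\sccl$, and questions of associativity and
bracketing all disappear.
\item For $\lcl$, the two inductions and the four-way case distinction that compute
lexicographic ranks give way to the observation that each connective contributes one
binary digit to the degree.
\item Neither lexicographic satisfiability problem is needed. We use only a short lemma
on oracle machines, which we prove, and the Cook--Levin theorem.
\end{itemize}

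\paragraph{Related Work}
Lemma~\ref{lem:runs}, which identifies the correct oracle answers as a lexicographic
optimum, is the idea of \citet{krentel1988}. \citet{creignou2018} develop it into the
completeness proofs for \textsc{LexMaxSat} and \textsc{LogLexMaxSat} on which the
original argument relies. Unfolding logarithmically many queries into a polynomial list
of $\NP$ conditions is also classical; see \citet{wagner1987}, \citet{hemachandra1989}
and \citet{buss1991}. From \citet{bmw2021} we keep the binary search for the upper
bounds, the reduction for $\NP$-hardness, and the conjunction of a classical formula
with a right-nested $\lclConn$-chain. They also use an unsatisfiable operand of
$\qclConn$ to shift a degree, in their study of strong equivalence. What we add is that
such a shift is all that $\ThetaP$-hardness requires, and that ending the
$\lclConn$-chain in $\top$ removes its exceptional cases.

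Section~\ref{sec:framework} recalls the definitions, Section~\ref{sec:complexity}
proves the theorem, and Section~\ref{sec:conclusion} notes two consequences of the
proof.

\section{Choice Logic Framework} \label{sec:framework}

The definitions in this section are those of \citet{bmw2021}. An interpretation $\I$ is
a set of variables, namely the true ones. We write $|F|$ for the number of variable
occurrences in $F$, and set $\infty + 1 = \infty$.

\subsection{Syntax and Semantics}

\begin{definition} \label{def:logic}
The formulas of a choice logic $\cl$ are built from variables with $\neg$, $\land$,
$\lor$ and finitely many binary choice connectives. A formula $F$ has an optionality
$\opt(F) \in \{1,2,\dots\}$ and, under each $\I$, a degree
$\dg(\I,F) \in \{1,2,\dots,\infty\}$. With $k = \opt(F)$, $\ell = \opt(G)$,
$m = \dg(\I,F)$ and $n = \dg(\I,G)$, these are given by
\[
\begin{array}{lll}
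\toprule
\text{formula} & \text{optionality} & \text{degree} \\
\midrule
\text{variable } a & 1 & 1 \text{ if } a \in \I, \text{ else } \infty \\
\neg F & 1 & 1 \text{ if } m = \infty, \text{ else } \infty \\
F \land G & \max(k,\ell) & \max(m,n) \\
F \lor G & \max(k,\ell) & \min(m,n) \\
F \circ G & \opt^\circ(k,\ell) & \dg^\circ(k,\ell,m,n) \\
\bottomrule
\end{array}
\]
The functions of a choice connective $\circ$ must satisfy
$\opt^\circ(k,\ell) \le (k+1)(\ell+1)$, and $\dg^\circ(k,\ell,m,n)$ must lie in
$\{1,\dots,\opt^\circ(k,\ell),\infty\}$ whenever $m \in \{1,\dots,k,\infty\}$ and
$n \in \{1,\dots,\ell,\infty\}$.\footnote{The original definition states the last
condition for all $m$ and $n$. Restricting it to these ranges only enlarges the class
of logics.} The logic is tractable if these functions are computable in polynomial
time, with numbers written in binary.
\end{definition}

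\begin{definition}
$\I$ is a model of $F$ if $\dg(\I,F) < \infty$. A preferred model is a model of least
degree. \PMS{\cl} asks, given an $\cl$-formula $F$ and a variable $a$, whether some
preferred model of $F$ contains $a$.
\end{definition}

A classical formula, that is, one without choice connectives, has optionality~$1$. Its
degree is $1$ where it is true and $\infty$ where it is false. This applies in
particular to $\top = a \lor \neg a$ and $\bot = a \land \neg a$.

\subsection{Examples of Choice Logics}

Each of the four logics we consider has one choice connective and is tractable. With
$k,\ell,m,n$ as above, the degree is $\infty$ if $m = n = \infty$, and the remaining
values are as follows.
\begin{center}
\small
\begin{tabular}{llllll}
\toprule
& & & \multicolumn{3}{c}{degree, if the finite ones among $m,n$ are} \\
\cmidrule{4-6}
logic & formula & optionality & both & only $m$ & only $n$ \\
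\midrule
$\qcl$ & $F \qclConn G$ & $k+\ell$ & $m$ & $m$ & $n+k$ \\
$\ccl$ & $F \cclConn G$ & $k+\ell$ & $n$ if $m=1$, else $m+\ell$ & $m+\ell$ & $\infty$ \\
$\sccl$ & $F \scclConn G$ & $k+1$ & $m$ & $m+1$ & $\infty$ \\
$\lcl$ & $F \lclConn G$ & $k\ell+k+\ell$ & $(m-1)\ell+n$ & $k\ell+m$ & $k\ell+k+n$ \\
\bottomrule
\end{tabular}
\end{center}

\section{Computational Complexity} \label{sec:complexity}

The class $\DeltaP$ consists of the problems decidable in polynomial time with a
\textsc{Sat} oracle, and $\ThetaP$ of those for which logarithmically many queries
suffice. Hardness refers to polynomial-time many-one reductions.

\begin{theorem}[\citealp{bmw2021}] \label{thm:main}
Let $\cl$ be a tractable choice logic. Then \PMS{\cl} is
\begin{enumerate}
\item $\NP$-hard and in $\DeltaP$;
\item in $\ThetaP$ if $\opt(F) \in \mathcal{O}(|F|^c)$ for some constant $c$;
\item $\ThetaP$-complete if $\cl$ is $\qcl$, $\ccl$ or $\sccl$;
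\item $\DeltaP$-complete if $\cl$ is $\lcl$.
\end{enumerate}
\end{theorem}

The four parts are established in Propositions~\ref{prop:general}, \ref{prop:theta}
and~\ref{prop:delta}. We begin with the size of the numbers involved.

\begin{lemma} \label{lem:size}
In every choice logic, $\dg(\I,F) \in \{1,\dots,\opt(F),\infty\}$ and
$\opt(F) + 2 \le 3^{|F|}$.
\end{lemma}
\begin{proof}
We use structural induction. Each row of Definition~\ref{def:logic} preserves the first
claim. The second holds for variables and negations, whose optionality is~$1$. If any
binary connective is applied to $F$ and $G$, the resulting optionality is at most
$(k+1)(\ell+1)$, and $(k+1)(\ell+1) + 2 \le (k+2)(\ell+2) \le 3^{|F|+|G|}$.
\end{proof}

\begin{proposition} \label{prop:general}
Parts 1 and 2 of Theorem~\ref{thm:main} hold.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:size}, all optionalities and finite degrees of subformulas of $F$
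have $\mathcal{O}(|F|)$ bits, so they can be computed bottom-up in polynomial time.
Hence it is an $\NP$ question whether a formula has a model of degree at most $d$.

Given $(F,a)$, use binary search to find the least $d \le \opt(F)$ such that $F$ has a
model of degree at most $d$, taking $d = \opt(F)$ if there is none. Accept iff
$F \land a$ has a model of degree at most $d$. This is correct because the models of
$F \land a$ are the models of $F$ that contain $a$, with unchanged degrees. We have
asked at most $\lceil \log_2 \opt(F) \rceil + 1$ queries. This is $\mathcal{O}(|F|)$ in
general and $\mathcal{O}(\log |F|)$ under the hypothesis of part~2.

For $\NP$-hardness, a classical formula $B$ not containing $a$ is satisfiable iff
$(B \land a, a)$ is a yes-instance.
\end{proof}

The two remaining lower bounds share the following setting. Fix a problem in $\DeltaP$,
an oracle machine $M$ deciding it, and an input $z$. By adding a clock, a query counter
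and dummy queries, we may assume that \emph{whatever answers it receives}, $M$ halts in
polynomial time after exactly $q$ queries, each a classical formula. The number $q$ is
computable from $z$ in polynomial time and is polynomial in the length of $z$. For a
problem in $\ThetaP$, we choose $M$ so that $q$ is logarithmic.

Write $0$ for the answer ``yes'' and $1$ for ``no'', and read a sequence of answers as
a binary number, with the first answer most significant. This numbers the possible runs
of $M$ on $z$ by $w = 0,\dots,2^q-1$. Given $w$, run $w$ can be simulated in polynomial
time without an oracle. Call a run \emph{sound} if every query answered ``yes'' in it
is satisfiable, and let $w^*$ be the run in which all answers are correct.

\begin{lemma}[after \citealp{krentel1988}] \label{lem:runs}
The least sound run is $w^*$.
\end{lemma}
\begin{proof}
Clearly $w^*$ is sound. If $w < w^*$, then at the first answer on which they differ,
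$w$ has ``yes'' and $w^*$ has ``no''. All earlier answers agree, so both runs ask the
same query at this point. That query is unsatisfiable, and so $w$ is not sound.
\end{proof}

It therefore suffices to write a formula whose models describe sound runs, with a
degree that increases with $w$ and a variable $a$ that records acceptance. If $q$ is
logarithmic, we can simply list the runs.

\begin{proposition} \label{prop:theta}
\PMS{\cl} is $\ThetaP$-complete for $\cl \in \{\qcl,\ccl,\sccl\}$.
\end{proposition}
\begin{proof}
In these logics every binary connective yields optionality at most $k+\ell$. Thus
$\opt(F) \le |F|$, and membership follows from Proposition~\ref{prop:general}.

For hardness, let $\inc(G)$ be $\bot \qclConn G$ in $\qcl$, $G \cclConn \bot$ in
$\ccl$, and $G \scclConn \bot$ in $\sccl$. In all three cases the definition of the
connective gives
\[
\dg(\I,\inc(G)) = \dg(\I,G) + 1 .
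\]
For each run $w$, take the queries answered ``yes'' and rename their variables so that
no two of them share a variable and none contains $a$. Let $B_w$ be the conjunction of
these formulas with $a$ if run $w$ accepts, and with $\neg a$ if it rejects. Then $B_w$
is satisfiable iff $w$ is sound. Writing $\inc^w$ for $w$ applications of $\inc$, let
\[
F = \bigvee_{w=0}^{2^q-1} \inc^w(B_w),
\qquad\text{so that}\qquad
\dg(\I,F) = \min\{\, w+1 \mid \I \models B_w \,\},
\]
where $\min \emptyset = \infty$. Since $q$ is logarithmic, $F$ can be built in
polynomial time. By Lemma~\ref{lem:runs}, the preferred models of $F$ are exactly the
models of $B_{w^*}$. Such models exist, and they contain $a$ iff $M$ accepts $z$.
\end{proof}

If $q$ is polynomial, there are too many runs to list, so we store $w$ in $q$
variables. We use the Cook--Levin theorem \citep{cook1971,levin1973} in its standard
form. Let $R(z,u)$ be an $\NP$ predicate. From $z$ and a list of variables for the bits
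of $u$, one can compute in polynomial time a classical formula such that an assignment
$u$ to these variables extends to a model iff $R(z,u)$ holds.

\begin{proposition} \label{prop:delta}
\PMS{\lcl} is $\DeltaP$-complete.
\end{proposition}
\begin{proof}
Membership follows from Proposition~\ref{prop:general}. For hardness, take variables
$x_0,\dots,x_{q-1},a$ and let $w(\I) = \sum_{x_j \in \I} 2^j$. The condition
\begin{center}
run $w(\I)$ is sound, and it accepts iff $a \in \I$
\end{center}
is an $\NP$ predicate of $z$ and these $q+1$ bits: simulate the run and guess a
satisfying assignment for each query answered ``yes''. Let $B$ be its Cook--Levin
formula, and let
\[
N_0 = \top, \qquad N_{j+1} = (\neg x_j) \lclConn N_j, \qquad F = B \land N_q .
\]
Then $F$ can be built in polynomial time. As $\opt(\neg x_j) = 1$, the definition of
$\lclConn$ gives $\opt(N_{j+1}) + 1 = 2(\opt(N_j)+1)$, so $\opt(N_j)+1 = 2^{j+1}$.
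Whenever $\dg(\I,N_j)$ is finite, it also gives
\[
\dg(\I,N_{j+1}) = \dg(\I,N_j) +
\begin{cases}
\opt(N_j)+1 & \text{if } x_j \in \I, \\
0 & \text{otherwise.}
\end{cases}
\]
Starting from $\dg(\I,N_0) = 1$, we obtain $\dg(\I,N_q) = 1 + 2w(\I)$ for every $\I$.
So the models of $F$ are those of $B$, and their degree is $1 + 2w(\I)$. By
Lemma~\ref{lem:runs}, the preferred ones are the models of $B$ with $w(\I) = w^*$.
Such models exist, and they contain $a$ iff $M$ accepts $z$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion} \label{sec:conclusion}

The classification for the four logics rests on two elementary facts. In $\qcl$, $\ccl$
and $\sccl$, one connective can add $1$ to a degree, which is enough to rank
polynomially many runs of an oracle machine. In $\lcl$, one connective can add a binary
digit, which is enough to rank exponentially many.

The proof yields slightly more than the theorem states. First, $\ThetaP$-hardness holds
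for every choice logic in which inserting $G$ at a single place in some fixed formula
raises its degree by~$1$, since nothing else about the connectives was used. Second,
both reductions produce satisfiable formulas whose preferred models all agree on $a$.
The lower bounds in parts 3 and~4 therefore also hold for deciding whether $a$ is true
in \emph{every} preferred model.

\begin{thebibliography}{99}

\bibitem[Bernreiter et~al.(2021)]{bmw2021}
M.~Bernreiter, J.~Maly and S.~Woltran (2021).
Choice logics and their computational properties.
In \emph{Proc.\ IJCAI 2021}, 1794--1800. Version with proofs: arXiv:2106.05052.

\bibitem[Bernreiter et~al.(2022)]{bmw2022}
M.~Bernreiter, J.~Maly and S.~Woltran (2022).
Choice logics and their computational properties.
\emph{Artificial Intelligence} 311, 103755.

\bibitem[Boudjelida and Benferhat(2016)]{boudjelida2016}
A.~Boudjelida and S.~Benferhat (2016).
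Conjunctive choice logic. In \emph{Proc.\ ISAIM 2016}.

\bibitem[Brewka et~al.(2004)]{brewka2004}
G.~Brewka, S.~Benferhat and D.~Le~Berre (2004).
Qualitative choice logic. \emph{Artificial Intelligence} 157, 203--237.

\bibitem[Buss and Hay(1991)]{buss1991}
S.~R. Buss and L.~Hay (1991).
On truth-table reducibility to SAT. \emph{Information and Computation} 91, 86--102.

\bibitem[Cook(1971)]{cook1971}
S.~A. Cook (1971).
The complexity of theorem-proving procedures. In \emph{Proc.\ STOC 1971}, 151--158.

\bibitem[Creignou et~al.(2018)]{creignou2018}
N.~Creignou, R.~Pichler and S.~Woltran (2018).
Do hard SAT-related reasoning tasks become easier in the Krom fragment?
\emph{Logical Methods in Computer Science} 14(4:10), 1--25.

\bibitem[Hemachandra(1989)]{hemachandra1989}
L.~A. Hemachandra (1989).
The strong exponential hierarchy collapses.
\emph{Journal of Computer and System Sciences} 39, 299--322.

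\bibitem[Krentel(1988)]{krentel1988}
M.~W. Krentel (1988).
The complexity of optimization problems.
\emph{Journal of Computer and System Sciences} 36, 490--509.

\bibitem[Levin(1973)]{levin1973}
L.~A. Levin (1973).
Universal sequential search problems.
\emph{Problems of Information Transmission} 9, 265--266.

\bibitem[Wagner(1987)]{wagner1987}
K.~W. Wagner (1987).
More complicated questions about maxima and minima, and some closures of NP.
\emph{Theoretical Computer Science} 51, 53--80.

\end{thebibliography}

\end{document}
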